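\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{\R^{2d}}
\newcommand{\T}{\widehat{\mathcal{T}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HK}{U^{\mathrm{HK}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Superpositions of Gaussian beams approximate the solutions of semiclassical Schr\"odinger equations, but for general Hamiltonians the known error estimates stop at times of order $\log(1/\hbar)$. We prove that a small random perturbation removes this barrier. Take an analytic Hamiltonian with at most quadratic growth, subject to a twist condition, and add at each integer time a random potential kick, whose size may be as small as $\hbar^\theta$. Then, with high probability, the leading order Herman--Kluk superposition of frozen Gaussians approximates the wave function in $L^2$ up to time $\hbar^{-\theta}$. Here $\theta>0$ depends only on the dimension. Neither hyperbolicity nor integrability is assumed, caustics are allowed, and the beams are never reinitialized. An example shows that without the perturbation the same parametrix can blow up at logarithmic times.
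\end{abstract}

\title[Gaussian beams beyond the logarithmic time]{Gaussian Beams beyond the Logarithmic Time for the Randomly Kicked Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{C1}
\begin{cases} i\hbar\partial_t u=\widehat{H(t)}u\\ u(0)=f\in L^2(\rd)\end{cases}
\end{equation}
as $\hbar\to0^+$, where $\widehat{H(t)}$ is the $\hbar$-Weyl quantization of $H(t,X)$, $X=(x,p)\in\rdd$. We ask for how long the solution, phases included, can be reconstructed from Gaussian beams carried by classical trajectories.

\subsection{Literature overview}
A single coherent state follows its trajectory and stays close to a Gaussian for a time $c\log(1/\hbar)$ \cite{Hag,CR}; see \cite{Tab} for a recent extension in a normally hyperbolic setting. Berra, Bulai, Cordero and Nicola \cite{BBCN} summed such beams over a Gabor frame and obtained $L^2$ estimates of every order on a fixed interval $[0,T]$. Their experiments also show the obstacle at large times: near a potential hill the beams spread and accuracy is lost. They recover it by the reinitialization of \cite{QY}, that is, by repeatedly computing the wave function and expanding it again.

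The parametrix of Herman and Kluk \cite{HKp} avoids the spreading by freezing the width of the beams. The instability then moves into a scalar prefactor, which grows exponentially along chaotic trajectories. Swart and Rousse \cite{SR} and Robert \cite{Rob} justified this parametrix up to times $c\log(1/\hbar)$, and Blair \cite{Blair} deduced the Van Vleck formula on the same time scale.

It has long been believed that the logarithm is not the true limit. Tomsovic and Heller \cite{TH} observed numerically that sums over trajectories remain accurate much longer in a chaotic system, and a breakdown time algebraic in $\hbar$ was proposed for the standard map in \cite{STH}. See \cite{LO} for experiments with the Herman--Kluk parametrix. The difficulty in proving this is that exponentially many trajectories contribute, so that errors cannot be added in absolute value.

The rigorous long-time results for chaotic systems that we know of rely on uniform hyperbolicity. They concern special Lagrangian states on hyperbolic surfaces \cite{Sch}, Anosov maps \cite{Fau,FT} and Anosov energy levels \cite{Moy}. Perturbations depending on random parameters have been used in negative curvature in \cite{ER,IV}. For general Hamiltonians, noise is known to prolong the classical approximation of the \emph{averaged} density matrix \cite{HRR,GZ}, in which the interference between trajectories has been erased.

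Here we approximate the wave function of an \emph{individual} realization of a weakly and randomly kicked system, for times polynomial in $1/\hbar$. The underlying dynamics may be regular, chaotic or mixed.

\subsection{Notation and the parametrix}
We write $\sigma(z,z')=p\cdot x'-x\cdot p'$ and $\la X\ra=(1+|X|^2)^{1/2}$. The Weyl operators are
\[
\T(x_0,p_0)\psi(x)=e^{i(p_0\cdot x-x_0\cdot p_0/2)/\hbar}\psi(x-x_0),
\]
and they satisfy $\T(z)\T(z')=e^{i\sigma(z,z')/2\hbar}\T(z+z')$. Set
\[
\psi^\hbar(x)=\hbar^{-d/4}\psi(\hbar^{-1/2}x),\qquad \phi_0(x)=\pi^{-d/4}e^{-|x|^2/2},\qquad \phi_z^\hbar=\T(z)\phi_0^\hbar .
\]

\medskip\noindent
{\bf Assumption (H).} {\it The real function $H$ is continuous on $[0,\infty)\times\rdd$. It extends holomorphically in $X$ to a strip $|\mathrm{Im}\,X|<\rho$, where its Hessian is bounded, uniformly in $t$. Moreover its flow $(x,p)\mapsto(x^+,p^+)$ from time $j-1$ to time $j$ satisfies the twist condition $|\det\partial x^+/\partial p|\ge c>0$, uniformly in $j\ge1$ and $(x,p)\in\rdd$.}

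\medskip\noindent
{\bf Assumption (W).} {\it The real functions $w_1,\dots,w_L$ on $\rd$ extend to bounded holomorphic functions on a strip. With $w_\eta=\sum_l\eta_lw_l$, the linear map $\eta\mapsto(\partial^\alpha w_\eta(x))_{|\alpha|\le5}$ has a right inverse, bounded uniformly in $x\in\rd$. We set $W_j=w_{\xi_j}$, where $\xi_1,\xi_2,\dots$ are independent standard Gaussian vectors in $\R^L$.}

\medskip
For instance, the functions $\cos(m\cdot x)$, $\sin(m\cdot x)$ with $m\in\{0,\dots,5\}^d$ satisfy (W), and give a stationary field $W_j$.

At time $j$ we apply the kick $\kappa W_j$, where $0\le\kappa\le1$. Thus, if $U^0(t,s)$ is the propagator of \eqref{C1}, the exact evolution is
\[
U_n=\U_n\cdots\U_1,\qquad \U_j=e^{-i\kappa W_j/\hbar}\,U^0(j,j-1).
\]
Classically, a kick is the time-one flow of the Hamiltonian $\kappa W_j(x)$, inserted at time $j$. Every $z=(x_0,p_0)$ then generates a continuous trajectory. Let $z_n=(x_n,p_n)$ be its position after the $n$-th kick and let $S_n(z)=\partial z_n/\partial z$. Let $\delta_n(z)$ be the symmetrized action, namely the integral along the trajectory of $\frac12\sigma(z_s,\dot z_s)$ minus the Hamiltonian. Finally put
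\[
a_n(z)={\det}^{1/2}\big(\sE^*S_n(z)\sE\big),\qquad \sE=\frac1{\sqrt2}\begin{pmatrix}I_d\\-iI_d\end{pmatrix}.
\]
The root is followed continuously along the trajectory, starting from $a_0=1$. The Herman--Kluk parametrix is
\begin{equation}\label{HK}
\HK_nf=(2\pi\hbar)^{-d}\int_{\rdd}\la f,\phi_z^\hbar\ra\,a_n(z)\,e^{i\delta_n(z)/\hbar}\,\phi^\hbar_{z_n}\,dz .
\end{equation}
It involves only the classical motion in the given realization of the kicks, and $\HK_0=I$.

\subsection{Main Results}
Norms without subscript are $L^2$ norms for functions and operator norms for matrices.

\begin{theorem}\label{main}
For every $d\ge1$ there is $\theta>0$ with the following property. Under {\bf Assumptions (H)} and {\bf (W)} there exist $C,\hbar_0>0$ such that, for $0<\hbar\le\hbar_0$, $\hbar^\theta\le\kappa\le1$ and every $z_*\in\rdd$,
\begin{equation}\label{maineq}
\E\max_{n\le\hbar^{-\theta}}\big\|(\HK_n-U_n)\phi^\hbar_{z_*}\big\|^2\le C\hbar^{\theta}.
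\end{equation}
\end{theorem}

In particular, outside an event of probability $O(\hbar^{\theta/2})$ the error is at most $\hbar^{\theta/4}$ at all these times. The next result covers arbitrary initial data.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main}, let $f\in L^2(\rd)$.

{\rm(a)} If $\zeta\in\rdd$ is a centered Gaussian vector with covariance $\hbar I$, independent of the kicks, then
\[
\E\max_{n\le\hbar^{-\theta}}\big\|(\HK_n-U_n)\T(\zeta)f\big\|^2\le C\hbar^{\theta}\|f\|^2 .
\]

{\rm(b)} If $H(t,X)$ is a quadratic form in $X$ and the fields $W_j$ are stationary, the same estimate holds with $\zeta=0$.
\end{theorem}

The perturbation cannot be dropped.

\begin{theorem}\label{counter}
There is a Hamiltonian satisfying {\bf Assumption (H)}, with $d=1$, and a constant $c>0$ such that, for $\kappa=0$ and every small $\hbar$,
\[
\|\HK_n\phi_0^\hbar\|\ge c\hbar^{-1}\quad\text{for some }n\le48\log_2(1/\hbar).
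\]
\end{theorem}

\begin{remark}\rm
Assumption (H) holds in the following cases, where $V$ is analytic with bounded Hessian in a strip.
\begin{itemize}
\item $H=|p|^2/2+V(t,x)$, if the unit of time $\tau$ is chosen so that $\tau^2\sup\|\partial_x^2V\|\le1$. This includes the potential hills and wells of \cite{BBCN}.
\item A free flight followed by a deterministic kick $V(x)$ of any size. This includes the standard map for every value of its parameter.
\item $H=|p|^2/2$. This is the phase screen model of waves in a random medium, and Theorem \ref{main2}(b) applies when the screens are stationary.
\end{itemize}
For $\kappa=\hbar^\theta$ and $n\le\hbar^{-\theta/2}$, even the sum of all the kicks tends to zero in probability, in every $C^k$ norm.
\end{remark}

The proof writes the squared error of one step as an integral over pairs of trajectories, and has three parts.
\begin{itemize}
\item If two trajectories separate, some kick has a Gaussian component which changes their relative phase and nothing else. Averaging over it makes the pair negligible. This is a rigorous form of the diagonal approximation of the physics literature \cite{Berry}.
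\item The trajectories which stay close to a given one are governed by the Hessian of the action. This is a Jacobi matrix, as in \cite{AMB}, here with a random diagonal. If it has no small eigenvalue, the integral can be linearized, and for linear dynamics the parametrix is exact.
\item If it has $k$ small eigenvalues, we bound the volume of the nearby trajectories by $(C\hbar^{-2\theta})^{k+2d}$, through polynomial approximation in the manner of Yomdin \cite{Yom}. An estimate of Wegner--Minami type \cite{Weg,Min,GV,BHS} shows that this happens rarely enough.
\end{itemize}
Section 2 collects some tools. Section 3 studies close trajectories. Theorems \ref{main} and \ref{main2} are proved in Section 4, and Theorem \ref{counter} in Section 5.

\section{Preliminaries and time-frequency analysis tools}

\subsection{Conventions}
Until the end of Section 4 we set
\[
K=\hbar^{-\theta},\qquad M=\hbar^{-\beta},\qquad \varrho=\hbar^{1/6},\qquad 0<6\theta\le\beta\le1/20,
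\]
and we assume $1\le n\le K$ and $K^{-1}\le\kappa\le1$. Constants $C,c>0$ depend only on $d$, $H$ and the $w_l$. The letter $\nu$ denotes exponents which depend only on $d$. Finitely many of them occur. We shall choose $\beta$, and then $\theta$, small in terms of these exponents, and $\hbar$ is always small enough. We use the event
\[
\Omega=\{|\xi_j|\le K\text{ for }1\le j\le n\},\qquad \Pro(\Omega^c)\le CKe^{-K^2/4}.
\]

\subsection{The prefactor}
A symplectic matrix can be written as $S=O_1\,\mathrm{diag}(e^{t_i},e^{-t_i})\,O_2$, with $O_1,O_2$ orthogonal and symplectic. This gives $|\det(\sE^*S\sE)|=\prod_i\cosh t_i$. Together with the Cauchy--Binet formula we obtain
\begin{equation}\label{vol}
2^d|a_n|^2=\det(I+S_n^TS_n)^{1/2}=\Big(\sum_{I}m_I^2\Big)^{1/2},\qquad m_I=\det\Big(\pi_I\begin{pmatrix}I_{2d}\\S_n\end{pmatrix}\Big).
\end{equation}
Here $\pi_I$ runs over the coordinate projections $\R^{4d}\to\rdd$. Thus $2^d|a_n|^2dz$ is the Euclidean volume element on the graph of $z\mapsto z_n$.

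The matrix $\Sigma(z)=S_n(z)S_{n-1}(z)^{-1}$ and its inverse have norm at most $C\la\xi_n\ra$. Hence \eqref{vol} gives
\begin{equation}\label{ratio}
|a_n/a_{n-1}|^{\pm1}\le C\la\xi_n\ra^d .
\end{equation}
Since $z\mapsto z_n$ preserves volume, $\HK_n$ is bounded on $L^2(\rd)$ for every realization.

Let $\widehat S_n(z)$ be the metaplectic operator, with Planck constant $1$, obtained by lifting the linearized flow continuously. The classical formula for its action on a Gaussian \cite[Chapter 4]{Fol} gives
\begin{equation}\label{meta}
\la\widehat S_n(z)^{-1}\phi_0,\phi_0\ra=a_n(z)^{-1}.
\end{equation}
The next lemma, with \eqref{meta}, expresses the exactness of \eqref{HK} for affine dynamics.

\begin{lemma}\label{affine}
Let $\widehat S$ be a metaplectic operator over $S$, and let $z',z'_n\in\rdd$, $\delta'\in\R$. For $\tilde z\in\rdd$ put
\[
\tilde z_n=z_n'+S(\tilde z-z'),\qquad \tilde\delta=\delta'+\tfrac12\sigma(z_n',\tilde z_n-z_n')-\tfrac12\sigma(z',\tilde z-z').
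\]
If $f,\psi$ are Schwartz functions and $\la\widehat S^{-1}\psi,\phi_0\ra=0$, then
\[
\int_{\rdd}\la f,\phi^\hbar_{\tilde z}\ra\,e^{i\tilde\delta/\hbar}\,\T(\tilde z_n)\psi^\hbar\,d\tilde z=0 .
\]
\end{lemma}

\begin{proof}
Define $\widehat S^\hbar$ by $\widehat S^\hbar\varphi^\hbar=(\widehat S\varphi)^\hbar$. By symplectic covariance,
\[
e^{i\tilde\delta/\hbar}\T(\tilde z_n)\psi^\hbar=e^{i\delta'/\hbar}\,\T(z_n')\widehat S^\hbar\T(z')^{-1}\;\T(\tilde z)(\widehat S^{-1}\psi)^\hbar .
\]
Now apply the inversion formula $\int\la f,\phi_z^\hbar\ra\T(z)\varphi^\hbar\,dz=(2\pi\hbar)^d\la\varphi,\phi_0\ra f$.
\end{proof}

\subsection{Evolution of a coherent state}
Put $\|\psi\|_*=\sum_{|\alpha|+|\alpha'|\le2d+2}\|x^\alpha\partial^{\alpha'}\psi\|$. Commuting the Weyl operators with position and momentum, we get
\begin{equation}\label{decay}
|\la\T(z)\psi_1^\hbar,\T(z')\psi_2^\hbar\ra|\le C\la\hbar^{-1/2}(z-z')\ra^{-2d-2}\|\psi_1\|_*\|\psi_2\|_* .
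\end{equation}
Let $\widehat\Sigma(z)=\widehat S_n(z)\widehat S_{n-1}(z)^{-1}$, and define $\chi_z$ by
\begin{equation}\label{chi}
\U_n\big(e^{i\delta_{n-1}(z)/\hbar}\phi^\hbar_{z_{n-1}}\big)=e^{i\delta_n(z)/\hbar}\,\T(z_n)\chi_z^\hbar .
\end{equation}
The profile $\chi_z$ depends on $z$ and on the kicks only through $z_{n-1}$ and $\xi_n$.

\begin{lemma}\label{onestep}
For all $z,z'$ we have $\|\chi_z\|_*+\|\widehat\Sigma(z)\phi_0\|_*\le C\la\xi_n\ra^\nu$ and
\[
\|\chi_z-\widehat\Sigma(z')\phi_0\|\le C\la\xi_n\ra^\nu\big(\hbar^{1/2}+|z_{n-1}-z'_{n-1}|\big).
\]
\end{lemma}

\begin{proof}
This is the usual estimate for a Gaussian beam over a unit time \cite{CR,BBCN}. Translate to the trajectory and dilate by $\hbar^{1/2}$. On $(n-1,n)$ the profile then solves the Schr\"odinger equation with Planck constant $1$ and Hamiltonian
\[
\hbar^{-1}\big(H(t,z_t+\hbar^{1/2}X)-H(t,z_t)-\hbar^{1/2}\nabla H(t,z_t)\cdot X\big).
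\]
This symbol vanishes to second order at $0$, and its derivatives of order at least two are uniformly bounded. Commuting the equation with $x^\alpha\partial^{\alpha'}$ shows that its propagator is uniformly bounded for $\|\cdot\|_*$. The symbol differs from the quadratic Taylor term at $z_t'$ by $O((\hbar^{1/2}+|z_{n-1}-z'_{n-1}|)\la X\ra^3)$, with all derivatives. So Duhamel's formula applies.

The kick multiplies the profile by
\[
\exp\big(-i\kappa\hbar^{-1}(W_n(x_n+\hbar^{1/2}x)-W_n(x_n)-\hbar^{1/2}\nabla W_n(x_n)\cdot x)\big),
\]
for which both estimates follow from Taylor's formula.
\end{proof}

\subsection{Two elementary lemmas}
The first lemma produces a potential which alters the relative phase of two nearby trajectories, without altering the trajectories or their linearizations.

\begin{lemma}\label{interp}
There is $r_0>0$ such that, if $0<r=|x-x'|\le r_0$, some $\eta\in\R^L$ with $|\eta|\le Cr^{-5}$ satisfies
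\[
w_\eta(x)-w_\eta(x')=1,\qquad \nabla w_\eta=0,\ \ \nabla^2w_\eta=0\quad\text{at }x\text{ and at }x'.
\]
\end{lemma}

\begin{proof}
Let $y_0=(x-x')/r$. Polynomials of degree at most $5$ realize arbitrary $2$-jets at the two points $0$ and $y_0$, with a bound independent of $y_0$. Indeed, one can use $(1-y\cdot y_0)^3Q_0(y)+(y\cdot y_0)^3Q_1(y)$ with $Q_0,Q_1$ quadratic.

By (W), for $|\alpha|\le5$ there is $\eta_\alpha$ with $|\eta_\alpha|\le Cr^{-|\alpha|}$ and $w_{\eta_\alpha}(x'+ry)=y^\alpha+O(r)$ in $C^2(|y|\le1)$. A small perturbation of a surjective linear map still has a bounded right inverse. Hence a linear combination of the $\eta_\alpha$ with bounded coefficients has the required jets.
\end{proof}

The second lemma is a local form of B\'ezout's theorem.

\begin{lemma}\label{bezout}
Let $\mathcal G$ be a holomorphic map from the unit ball of $\C^m$ to $\C^m$ with $|\mathcal G|\le1$, and let $\Lambda\ge2$. The number of zeros $\omega_0$ of $\mathcal G$ with $|\omega_0|\le1/4$ and $\|D\mathcal G(\omega_0)^{-1}\|\le\Lambda$ is at most $(C_0\log\Lambda)^m$, where $C_0$ is an absolute constant.
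\end{lemma}

\begin{proof}
Cauchy's estimates on complex lines bound $\|D^2\mathcal G\|$ by an absolute constant on $|\omega|\le3/8$. Let $r=c_0/\Lambda$, with $c_0$ a small absolute constant, and let $\omega_0$ be a zero as in the statement. Then $\|D\mathcal G(\omega_0)^{-1}D\mathcal G-I\|\le1/4$ on $B(\omega_0,2r)$, so $\mathcal G$ is injective there. The balls $B(\omega_0,r)$ are therefore disjoint.

Let $Q$ be the Taylor polynomial of $\mathcal G$ of degree $N$. On $|\omega|\le3/8$ we have $|\mathcal G-Q|\le2^{-N}$ and $\|D(\mathcal G-Q)\|\le8\cdot2^{-N}$. For a suitable $N\le C_0\log\Lambda$, the map $\omega\mapsto\omega-D\mathcal G(\omega_0)^{-1}Q(\omega)$ is thus a $\frac12$-contraction of the closed ball of radius $r/2$ about $\omega_0$. So $Q$ has a nondegenerate zero in each ball. By B\'ezout's theorem $Q$ has at most $N^m$ such zeros.
\end{proof}

\section{Close pairs of trajectories}

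We say that $z$ and $z'$ are \emph{close}, and write $z\sim z'$, if
\[
|z-z'|\le\varrho\qquad\text{and}\qquad|x_j-x_j'|\le\varrho\quad\text{for }1\le j\le n-1 .
\]
This relation is symmetric and depends on the kicks. We also set
\[
\Delta=(z-z',z_n-z_n')\in\R^{4d},\qquad y=(x_0-x_0',x_n-x_n')\in\rdd .
\]
Throughout this section $z'$ is fixed.

\subsection{The discrete action}
By (H), the flow of $H$ over $[j-1,j]$ is holomorphic, with bounded derivative, on a strip of uniform width. The twist condition and the inverse function theorem give $r_*>0$, independent of $j$ and $z'$, with the following properties. For complex $|u_{j-1}|,|u_j|<r_*$ there is a trajectory of $H$ from the position $x'_{j-1}+u_{j-1}$ to the position $x'_j+u_j$, depending holomorphically on $(u_{j-1},u_j)$. All trajectories starting within $cr_*$ of $z'_{j-1}$ belong to this family.

Let $G_j(u_{j-1},u_j)$ be the action $\int p\,dx-H\,dt$ of this trajectory. Its initial and final momenta are $-\partial_1G_j$ and $\partial_2G_j$. The second and third derivatives of $G_j$ are bounded, and $c\le|\det\partial_1\partial_2G_j|\le C$. For $u=(u_0,\dots,u_n)$ define
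\[
\A(u)=\sum_{j=1}^n\big(G_j(u_{j-1},u_j)-\kappa W_j(x_j'+u_j)\big).
\]
We split $u=(y,v)$, with $y=(u_0,u_n)$ and $v=(u_1,\dots,u_{n-1})\in\C^N$, $N=(n-1)d$. Small real solutions of
\begin{equation}\label{EL}
\partial_v\A(u)=0
\end{equation}
correspond to kicked trajectories, with
\[
x_j=x_j'+u_j,\qquad p_0=-\partial_{u_0}\A,\qquad p_n=\partial_{u_n}\A .
\]
These formulas define $\Delta$ as a holomorphic function of $u$, whether or not \eqref{EL} holds. The Hessian $\A''$ is block tridiagonal. Hence on $\Omega$, after decreasing $r_*$ if necessary,
\begin{equation}\label{hess}
\|\A''(u)\|\le CK,\qquad\|\A''(u)-\A''(0)\|\le CK|u|\qquad\text{for }|u|<r_* .
\end{equation}

\begin{lemma}\label{tube}
On $\Omega$, suppose that $1\le j\le n$, $|z-z'|\le\varrho$, and $|x_i-x_i'|\le\varrho$ for $1\le i<j$. Then $|z_i-z_i'|\le CK\varrho$ for $i<j$, and $|x_j-x_j'|\le CK\varrho$. In particular, each $z\sim z'$ corresponds to a solution of \eqref{EL} with $|u|\le CK\varrho$.
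\end{lemma}

\begin{proof}
We use induction on $i$. If $|z_{i-1}-z'_{i-1}|\le CK\varrho<cr_*$, the $i$-th step is described by $G_i$. Then $p_i=\partial_2G_i(u_{i-1},u_i)-\kappa\nabla W_i(x_i)$. This differs from $p_i'$ by at most $CK\varrho$ when $|u_{i-1}|,|u_i|\le\varrho$, with a constant that does not depend on the previous bound. The estimate for $x_j$ follows from the Lipschitz continuity of one step of the flow.
\end{proof}

For a coordinate projection $\pi_I$ put $\mathcal E_I(u)=(\partial_v\A(u),\pi_I\Delta(u))$. At a real solution of \eqref{EL} with initial point $z$ we have
\begin{equation}\label{jac}
|\det D\mathcal E_I(u)|=|m_I(z)|\prod_{j=1}^n|\det\partial_1\partial_2G_j| .
\end{equation}
Indeed, the change of variables $u\mapsto(u_0,\partial_{u_0}\A,\dots,\partial_{u_{n-1}}\A)$ has a block triangular differential, with diagonal blocks $I_d$ and $\partial_1\partial_2G_j$. The new variables are $z$, up to signs and a translation, and $\partial_v\A$. In these variables the Jacobian of $\mathcal E_I$ is $\pm m_I(z)$.

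Let $B=\partial x_n/\partial p_0$. Choosing $\pi_I\Delta=y$ in \eqref{jac} gives
\begin{equation}\label{GY}
|\det\partial_v^2\A(u)|=|\det B(z)|\prod_{j=1}^n|\det\partial_1\partial_2G_j| .
\end{equation}

\subsection{Small eigenvalues}
Let $\sJ=\partial_v^2\A(0)$, a real symmetric $N\times N$ matrix. Let $k(z')$ be the number of its eigenvalues in $[-M^{-1},M^{-1}]$, counted with multiplicity. For $n=1$ we have $k(z')=0$.

\begin{lemma}\label{minami}
For every $z'$ and $l\ge1$ we have $\Pro(k(z')\ge l)\le(CK^3/M)^l$.
\end{lemma}

\begin{proof}
Sharper estimates of this kind are in \cite{GV,BHS}. We give a direct proof.

Given the earlier kicks, the point $x_j'$ is known. By (W), the pair $(\nabla W_j,\nabla^2W_j)(x_j')$ is then Gaussian with covariance at least $cI$. The trajectory, and hence the functions $G_j$, depend only on the gradients. Conditionally on all the gradients, the Hessians $\nabla^2W_j(x_j')$ are independent Gaussian matrices with covariance at least $cI$. So, in law,
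\[
\sJ=\sJ_0+c\kappa\,\mathrm{diag}(s_1,\dots,s_N),
\]
where the $s_i$ are standard Gaussian variables, independent of each other and of $\sJ_0$. We condition on $\sJ_0$.

If $k(z')\ge l$, there is an $l$-dimensional subspace on which $|\sJ v|\le|v|/M$. Choose a set $\Gamma$ of $l$ coordinates on which a basis of this subspace has a minor of maximal modulus. By Cramer's rule, for each $i\in\Gamma$ the subspace contains a vector $v$ with entries in $[-1,1]$, with $v_i=1$, and vanishing on $\Gamma\setminus\{i\}$. Let $\sJ^{(i)}$ be the principal submatrix of $\sJ$ on $\Gamma^c\cup\{i\}$. We have shown that
\begin{equation}\label{cond}
\text{there is $v$ with }\ v_i=1,\quad|v|\le N^{1/2},\quad|\sJ^{(i)}v|\le N^{1/2}/M .
\end{equation}

Now fix $\Gamma$ and the variables $s_{i'}$ with $i'\notin\Gamma$. Then \eqref{cond} is a condition on $s_i$ alone. Suppose it holds for two values $s_i,\tilde s_i$, with matrices $\sJ^{(i)},\tilde\sJ^{(i)}$ and vectors $v,\tilde v$. By symmetry of the matrices,
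\[
c\kappa|s_i-\tilde s_i|=|\sJ^{(i)}v\cdot\tilde v-v\cdot\tilde\sJ^{(i)}\tilde v|\le2N/M .
\]
Hence \eqref{cond} holds for all $i\in\Gamma$ with probability at most $(CN/\kappa M)^l$. There are at most $N^l$ sets $\Gamma$, and $N^2/\kappa\le d^2K^3$.
\end{proof}

\subsection{The volume of the close trajectories}
We first eliminate the large eigenvalues from \eqref{EL}. Let $\Pi$ be the spectral projection of $\sJ$ outside $[-M^{-1},M^{-1}]$. Write $u=(\omega,h)$, with
\[
h=\Pi v,\qquad\omega=(y,v-\Pi v)\in\C^{2d+k(z')}.
\]
Put $r_1=c_1/(KM)$ and $r_2=r_1^2$, where $c_1$ is a small constant.

\begin{lemma}\label{LS}
On $\Omega$, for $|\omega|<r_2$ the equation $\Pi\,\partial_v\A(\omega,h)=0$ has a unique solution $h=h(\omega)$ with $|h|\le r_1$. It is holomorphic, real for real $\omega$, and $|h(\omega)|\le CKM|\omega|$. Every $z\sim z'$ corresponds to $u=(\omega,h(\omega))$ for some $|\omega|\le r_2/4$.
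\end{lemma}

\begin{proof}
On the range of $\Pi$ the inverse of $\sJ$ has norm at most $M$. By \eqref{hess}, the map $h\mapsto h-\sJ^{-1}\Pi\,\partial_v\A(\omega,h)$ has Lipschitz constant at most $CKMr_1\le1/2$ on $|h|\le r_1$. Since $\partial_v\A(0)=0$, it moves $0$ by at most $CKM|\omega|\le r_1/2$. So the contraction principle applies. The last assertion follows from Lemma \ref{tube}, because $K^3M^2\varrho\to0$.
\end{proof}

The quantity which replaces the exponentially large prefactor in our estimates is
\[
\mathcal M(z')=\hbar^{-d}\int_{z\sim z'}|a_n(z)|^2\la\hbar^{-1/2}\Delta\ra^{-2d-1}\,dz .
\]

\begin{proposition}\label{volume}
On $\Omega$ we have $\mathcal M(z')\le(CK^2)^{k(z')+2d}$. Consequently, uniformly in $z'$,
\begin{equation}\label{EM}
\E\big[1_\Omega\,\mathcal M(z')\big]\le CK^{\nu},\qquad\E\big[1_\Omega1_{\{k(z')\ge1\}}\mathcal M(z')\big]\le CK^{\nu}M^{-1}.
\end{equation}
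\end{proposition}

\begin{proof}
By \eqref{vol} it suffices to prove the first bound with $|m_I(z)|$ in place of $|a_n(z)|^2$, for each $I$. The set where $|m_I|<1$ contributes at most
\[
\hbar^{-d}\int\la\hbar^{-1/2}(z-z')\ra^{-2d-1}dz\le C .
\]
For $b\in\rdd$, let $\mathcal N(b)$ be the number of points $z\sim z'$ with $\pi_I\Delta=b$ and $|m_I(z)|\ge1$. The Jacobian of $z\mapsto\pi_I\Delta$ is $m_I$. By the area formula, the remaining set contributes at most
\[
\hbar^{-d}\int_{\rdd}\mathcal N(b)\la\hbar^{-1/2}b\ra^{-2d-1}\,db\le C\sup_b\mathcal N(b).
\]

Fix $b$ with $\mathcal N(b)\neq0$. By Lemma \ref{LS}, the points counted by $\mathcal N(b)$ give distinct zeros, in $|\omega|\le r_2/4$, of the holomorphic map
\[
\mathcal G(\omega)=\big((I-\Pi)\partial_v\A,\ \pi_I\Delta-b\big)(\omega,h(\omega))\in\C^{2d+k(z')}.
\]
By \eqref{hess}, $|\mathcal G|\le CKr_1\le1$ on $|\omega|<r_2$. At each of these zeros, \eqref{jac} gives $|\det D\mathcal E_I|\ge c^n$. Also $\|D\mathcal E_I\|\le CK$, and this matrix has size $(n+1)d$. Hence
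\[
\|(D\mathcal E_I)^{-1}\|\le c^{-n}(CK)^{(n+1)d}\le e^{K^2}.
\]
The matrix $D\mathcal G$ is a Schur complement of $D\mathcal E_I$. So its inverse is a block of $(D\mathcal E_I)^{-1}$ and obeys the same bound. We apply Lemma \ref{bezout} to $\mathcal G(r_2\,\cdot)$, with $\Lambda=e^{K^2}/r_2\le e^{2K^2}$. This gives $\mathcal N(b)\le(CK^2)^{k(z')+2d}$.

Finally, by Lemma \ref{minami}, the second expectation in \eqref{EM} is at most
\[
\sum_{l\ge1}(CK^2)^{l+2d}(CK^3/M)^l\le CK^{4d+5}M^{-1},
\]
since $K^6\le M$. Adding the case $k(z')=0$ gives the first one.
\end{proof}

\section{Bounds for the parametrix in $L^2$}

\subsection{Preliminary remarks}
The remainder of the $n$-th step is $R_n=\HK_n-\U_n\HK_{n-1}$. The main estimate is the following.

\begin{proposition}\label{step}
There are $\beta$ and $\theta$, depending only on $d$, such that
\[
\E\|R_n\phi^\hbar_{z_*}\|^2\le CK^{-3}
\]
for small $\hbar$, uniformly in $1\le n\le K$, $K^{-1}\le\kappa\le1$ and $z_*\in\rdd$.
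\end{proposition}

Let $f=\phi^\hbar_{z_*}$ and $g(z)=e^{-|z-z_*|^2/8\hbar}$. Then $|\la f,\phi_z^\hbar\ra|=g(z)^2$ and $\int g=C\hbar^d$. By \eqref{chi}, $R_nf=(2\pi\hbar)^{-d}\int a_n(z)P(z)\,dz$, where
\[
P(z)=\la f,\phi_z^\hbar\ra\,e^{i\delta_n(z)/\hbar}\,\T(z_n)\Psi_z^\hbar,\qquad\Psi_z=\phi_0-\frac{a_{n-1}(z)}{a_n(z)}\,\chi_z .
\]
Therefore
\begin{equation}\label{double}
\E\|R_nf\|^2=(2\pi\hbar)^{-2d}\iint\E F(z,z')\,dz\,dz',
\end{equation}
with $F(z,z')=a_n(z)\overline{a_n(z')}\la P(z),P(z')\ra$.

We have two bounds for $F$. Since $\|\chi_z\|=1$, \eqref{ratio} gives the crude one,
\begin{equation}\label{crude}
|F(z,z')|\le Z\,g(z)^2g(z')^2,\qquad Z=\prod_{j=1}^nC\la\xi_j\ra^{2d},\qquad\E Z^2\le e^{CK}.
\end{equation}
On $\Omega$ we have $\|\Psi_z\|_*\le CK^\nu$, by \eqref{ratio} and Lemma \ref{onestep}. Moreover $g(z)g(z')\le e^{-|z-z'|^2/16\hbar}$. So \eqref{decay} gives, on $\Omega$,
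\begin{equation}\label{fine}
|F(z,z')|\le CK^\nu g(z)g(z')\,|a_n(z)a_n(z')|\,\la\hbar^{-1/2}\Delta\ra^{-2d-2}.
\end{equation}
We split \eqref{double} into three parts.

\subsection{Pairs which separate}
We claim that
\begin{equation}\label{diag}
\E\|R_nf\|^2=(2\pi\hbar)^{-2d}\,\E\Big[1_\Omega\iint_{z\sim z'}F(z,z')\,dz\,dz'\Big]+O(e^{-K}).
\end{equation}
By \eqref{crude}, the pairs with $|z-z'|>\varrho$ contribute at most $Ce^{CK-\varrho^2/16\hbar}$. This is admissible because $\varrho^2/\hbar\ge K^2$.

Now fix $z,z'$ with $|z-z'|\le\varrho$. For $1\le j\le n-1$ consider the disjoint events
\[
E_j=\big\{|x_i-x_i'|\le\varrho\ \text{ for }i<j,\quad\varrho<|x_j-x_j'|\le r_0\big\}.
\]
The event $E_j$ and the points $x_j,x_j'$ depend only on $\xi_1,\dots,\xi_{j-1}$. Condition on these vectors. On $E_j$, let $\eta$ be the vector of least norm given by Lemma \ref{interp} for $x_j,x_j'$. Write
\[
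\xi_j=\xi_j^\perp+s\,\eta/|\eta|,
\]
where $\xi_j^\perp$ is orthogonal to $\eta$. Then $s$ is a standard Gaussian variable, independent of $\xi_j^\perp$ and of the other kicks.

The gradient and the Hessian of $W_j$ at $x_j$ and $x_j'$ do not depend on $s$. Hence the two trajectories, their prefactors, and the profiles $\Psi_z,\Psi_{z'}$ do not depend on $s$. The difference $\delta_n(z)-\delta_n(z')$ depends on $s$ only through the term $-\kappa s/|\eta|$. So $F$ is $e^{-i\kappa s/(\hbar|\eta|)}$ times a quantity independent of $s$. Integrating in $s$, and using $|\eta|\le C\varrho^{-5}$, we obtain
\[
|\E[1_{E_j}F]|\le e^{-c\kappa^2\varrho^{10}/\hbar^2}\,\E|F|\le e^{-cK^2}\,\E|F| .
\]
The last step uses $\kappa^2\varrho^{10}\hbar^{-2}\ge K^{-2}\hbar^{-1/3}\ge K^2$. By \eqref{crude}, all the events $E_j$ together contribute $O(Ke^{CK-cK^2})$ to \eqref{double}.

It remains to consider the complement of $\bigcup_jE_j$. Its intersection with $\Omega^c$ contributes at most $C(\E Z^2)^{1/2}\,\Pro(\Omega^c)^{1/2}=O(e^{-K})$. On $\Omega$, Lemma \ref{tube} shows that when $|x_j-x_j'|$ first exceeds $\varrho$, it is still at most $CK\varrho\le r_0$. So on $\Omega$ this complement is exactly the event $z\sim z'$. This proves \eqref{diag}.

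\subsection{Degenerate close pairs}
Call a close pair \emph{regular} if $k(z')=0$ and $|y|\le M\hbar^{1/2}$, and \emph{degenerate} otherwise. Recall that $|y|\le|\Delta|$. For a degenerate pair, the inequality of arithmetic and geometric means gives
\[
\frac{|a_n(z)a_n(z')|}{\la\hbar^{-1/2}\Delta\ra}\le M^{1/2}1_{\{k(z')\ge1\}}|a_n(z)|^2+M^{-1/2}\big(|a_n(z)|^2+|a_n(z')|^2\big).
\]
Insert this in \eqref{fine}. In the terms containing $|a_n(z)|^2$, use $g(z)\le1$ and integrate first in $z$. In the last term, exchange the roles of $z$ and $z'$. By \eqref{EM}, the degenerate pairs contribute to \eqref{diag} at most
\begin{equation}\label{bad}
CK^\nu\sup_{z'}\E\Big[1_\Omega\big(M^{1/2}1_{\{k(z')\ge1\}}+M^{-1/2}\big)\mathcal M(z')\Big]\le CK^\nu M^{-1/2}.
\end{equation}

\subsection{Regular close pairs}
This part is deterministic. Fix a realization in $\Omega$ and a point $z'$ with $k(z')=0$. Let $\mathcal R$ be the set of $z$ such that $(z,z')$ is regular. We shall prove
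\begin{equation}\label{good}
\Big|\int_{\mathcal R}F(z,z')\,dz\Big|\le C\hbar^d\,g(z')\big(K^\nu M^{-1}+M^\nu\hbar^{1/2}\big).
\end{equation}
We write $O_*$ for any quantity bounded by $CM^\nu\hbar^{1/2}$. We take $\beta$ so small that all such quantities below are smaller than $\varrho$.

\smallskip\noindent
\emph{Step 1: parametrization by the end positions.} Since $k(z')=0$, in Lemma \ref{LS} we have $\omega=y$, and $u=(y,h(y))$ solves \eqref{EL}. For real $|y|\le M\hbar^{1/2}$, let $z(y)$ be the initial point of the corresponding trajectory. We have $|u|=O_*$, and so $|z_j-z_j'|=O_*$ for $0\le j\le n$. In particular $z(y)\sim z'$. By the uniqueness in Lemma \ref{LS}, $y\mapsto z(y)$ is a bijection from this ball onto $\mathcal R$. Its inverse has Jacobian $\det B(z)$.

The action of the trajectory is $G(y)=\A(y,h(y))$, and $\nabla G=(-p_0,p_n)$. The function $\nabla G-\nabla G(0)$ is holomorphic and bounded by $1$ on $|y|<r_2$. By Cauchy's estimates,
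\begin{equation}\label{G}
\|G''(y)\|+\|G'''(y)\|\le CM^\nu\qquad\text{for }|y|\le M\hbar^{1/2}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the determinants are almost constant.} We claim that, for $z\in\mathcal R$ and $m\in\{n-1,n\}$,
\begin{equation}\label{dets}
\frac{\det B(z)}{\det B(z')}=1+O_*,\qquad\frac{a_m(z)}{a_m(z')}=1+O_*,\qquad\frac{|a_n(z')|^2}{|\det B(z')|}\le CM^\nu .
\end{equation}
By \eqref{hess}, $\sJ^{-1}\partial_v^2\A(u)=I+O_*$ in operator norm. This matrix has size $N\le dK$, so its determinant is $1+O_*$. Each of the $n$ factors $\det\partial_1\partial_2G_j$ also has relative variation $O_*$. The first claim now follows from \eqref{GY}, the sign being fixed by continuity in $y$.

For the other claims, let $\mathsf D=\partial\Delta/\partial y$. The entries of this $4d\times2d$ matrix are $0$, $1$, or entries of $\pm G''$, and
\[
\begin{pmatrix}I_{2d}\\S_n\end{pmatrix}=\mathsf D\,\frac{\partial y}{\partial z}.
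\]
The matrix $(\overline\sE,\sE)$ is unitary; call its determinant $\gamma$. For any $2d\times2d$ matrix $\Sigma_0$, multiplication by $(\overline\sE,\sE)$ on the right shows that
\[
\det(\sE^*\Sigma_0S_n\sE)=\gamma\det\begin{pmatrix}\overline\sE^{\,*}\\\sE^*\Sigma_0S_n\end{pmatrix}
=\gamma\,\det B\;\det\left[\begin{pmatrix}\overline\sE^{\,*}&0\\0&\sE^*\Sigma_0\end{pmatrix}\mathsf D\right].
\]
Take $\Sigma_0=I$ and $\Sigma_0=\Sigma(z)^{-1}$. We get $a_m^2=q_m\det B$ for $m=n,n-1$, where $q_m$ is a fixed polynomial in the entries of $G''(y)$ and $\Sigma(z)^{-1}$.

By \eqref{G} and Step 1, $|q_m|\le CM^\nu$, and $q_m$ varies by $O_*$ on $\mathcal R$. Since $\pm\det B$ is one of the minors in \eqref{vol}, we have $|q_n|\ge2^{-d}$. Then $|q_{n-1}|\ge cK^{-2d}$ by \eqref{ratio}. It follows that $a_m(z)^2/a_m(z')^2=1+O_*$. The function $a_m(z(y))$ is continuous on a ball, so the same holds without the squares. This proves \eqref{dets}.

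\smallskip\noindent
\emph{Step 3: comparison with the affine dynamics.} We use the notation of Lemma \ref{affine}, with $\widehat S=\widehat S_n(z')$ and $\delta'=\delta_n(z')$. Put
\[
\widetilde\Psi=\phi_0-\frac{a_{n-1}(z')}{a_n(z')}\,\widehat\Sigma(z')\phi_0,\qquad
\widetilde P(\tilde z)=\la f,\phi^\hbar_{\tilde z}\ra\,e^{i\tilde\delta/\hbar}\,\T(\tilde z_n)\widetilde\Psi^\hbar .
\]
By \eqref{meta}, with all prefactors evaluated at $z'$,
\[
\la\widehat S^{-1}\widetilde\Psi,\phi_0\ra=a_n^{-1}-\frac{a_{n-1}}{a_n}\,a_{n-1}^{-1}=0 .
\]
So Lemma \ref{affine} gives
\begin{equation}\label{zero}
\int_{\rdd}\widetilde P(\tilde z)\,d\tilde z=0 .
\end{equation}

We parametrize the affine trajectories by their end positions too. This gives a linear bijection $y\mapsto\tilde z(y)-z'$, with $d\tilde z=|\det B(z')|^{-1}dy$. We claim that
\begin{equation}\label{PP}
\|P(z(y))-\widetilde P(\tilde z(y))\|=O_*\qquad\text{for }|y|\le M\hbar^{1/2}.
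\end{equation}
Let $\mathcal T'(x_0,p_0)\psi(x)=e^{ip_0\cdot(x-x_0)/\hbar}\psi(x-x_0)$. Since $G=\delta_n+\frac12(p_n\cdot x_n-p_0\cdot x_0)$, we have
\[
P(z(y))=e^{iG(y)/\hbar}\,\la f,\mathcal T'(z)\phi_0^\hbar\ra\,\mathcal T'(z_n)\Psi_z^\hbar .
\]
The same formula holds for $\widetilde P$, with $\tilde z$, $\tilde z_n$, $\widetilde\Psi$ and
\[
\widetilde G=\tilde\delta+\tfrac12(\tilde p_n\cdot\tilde x_n-\tilde p_0\cdot\tilde x_0).
\]
We have $\widetilde G(0)=G(0)$ and $\nabla\widetilde G=(-\tilde p_0,\tilde p_n)$. Hence $\widetilde G$ is the Taylor polynomial of $G$ of degree two. We compare the two formulas factor by factor.
\begin{itemize}
\item By \eqref{G}, $|G-\widetilde G|/\hbar=O_*$.
\item The end positions agree, and the end momenta differ by at most $CM^\nu\hbar$. Changing $p$ into $\tilde p$ changes $\mathcal T'(x,p)\psi^\hbar$ by at most $C\hbar^{-1/2}|p-\tilde p|\,\|\psi\|_*$ in $L^2$. This is again $O_*$.
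\item By Lemma \ref{onestep} and \eqref{dets}, $\|\Psi_z-\widetilde\Psi\|=O_*$.
\end{itemize}
This proves \eqref{PP}.

\smallskip\noindent
\emph{Step 4: conclusion.} The ball $|y|\le M\hbar^{1/2}$ has volume $CM^{2d}\hbar^d$, and $\|P(z')\|\le CK^\nu g(z')$. By \eqref{dets} and \eqref{PP},
\begin{align*}
\int_{\mathcal R}F\,dz&=\int_{|y|\le M\hbar^{1/2}}\frac{a_n(z(y))\overline{a_n(z')}}{|\det B(z(y))|}\,\la P(z(y)),P(z')\ra\,dy\\
&=|a_n(z')|^2\int_{|y|\le M\hbar^{1/2}}\la\widetilde P(\tilde z),P(z')\ra\,d\tilde z+\hbar^dg(z')\,O_* .
\end{align*}
By \eqref{zero}, the last integral is minus the integral over $|y|>M\hbar^{1/2}$. Put $\widetilde\Delta=(\tilde z-z',\tilde z_n-z_n')$. In that region the proof of \eqref{fine} gives
\[
|\la\widetilde P(\tilde z),P(z')\ra|\le CK^\nu M^{-1}g(z')\,\la\hbar^{-1/2}\widetilde\Delta\ra^{-2d-1}.
\]
The vector $\widetilde\Delta$ ranges over a $2d$-dimensional linear space. By \eqref{vol}, its Euclidean volume element is $2^d|a_n(z')|^2d\tilde z$. Therefore
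\[
|a_n(z')|^2\int\la\hbar^{-1/2}\widetilde\Delta\ra^{-2d-1}d\tilde z=C\hbar^d,
\]
and \eqref{good} follows.

\begin{proof}[Proof of Proposition \ref{step}]
Integrate \eqref{good} in $z'$ and combine it with \eqref{diag} and \eqref{bad}. We obtain
\[
\E\|R_nf\|^2\le C\big(e^{-K}+K^\nu M^{-1/2}+M^\nu\hbar^{1/2}\big).
\]
Choose $\beta$ small enough for the preceding argument, and such that $M^\nu\hbar^{1/2}\le M^{-1}$. Then choose $\theta\le\beta/6$ such that $K^{\nu+3}\le M^{1/2}$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\HK_n-U_n=\sum_{m=1}^n\U_n\cdots\U_{m+1}R_m$, and the operators $\U_j$ are unitary. Hence, for any $f\in L^2(\rd)$,
\begin{equation}\label{tele}
\max_{n\le K}\|(\HK_n-U_n)f\|^2\le K\sum_{1\le m\le K}\|R_mf\|^2 .
\end{equation}
For $f=\phi^\hbar_{z_*}$, Proposition \ref{step} bounds the expectation of the right-hand side by $CK^{-1}=C\hbar^\theta$.
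\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For every bounded operator $R$ we have
\begin{equation}\label{husimi}
\E_\zeta\|R\,\T(\zeta)f\|^2=(2\pi\hbar)^{-d}\int_{\rdd}|\la f,\phi_z^\hbar\ra|^2\,\|R\phi_z^\hbar\|^2\,dz .
\end{equation}
Indeed, each side is the trace of $R^*R$ against a positive trace class operator, and these two operators have the same Wigner function. On the left it is the Wigner function of $f$ convolved with the Gaussian of covariance $\hbar I$. On the right it is the same function convolved twice with the Wigner function of $\phi_0^\hbar$, which is the Gaussian of covariance $\hbar I/2$.

Apply \eqref{husimi} to $R=R_n$ and average over the kicks. Proposition \ref{step} gives
\[
\E\|R_n\T(\zeta)f\|^2\le CK^{-3}\|f\|^2,
\]
and (a) follows from \eqref{tele}.

For (b), fix $\zeta$ and let $\zeta_j=(b_j,b_j')$ be its image at time $j$ under the linear flow of $H$. Put $\widetilde W_j=W_j(\cdot+b_j)$. If $z_j$ is a trajectory for the kicks $\widetilde W$, then $z_j+\zeta_j$ is a trajectory for the kicks $W$, with the same prefactor. Its symmetrized action exceeds that of $z_j$ by $\frac12\sigma(\zeta_n,z_n)-\frac12\sigma(\zeta,z)$. A translation in \eqref{HK} therefore gives
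\[
\HK_n[W]\,\T(\zeta)=\T(\zeta_n)\,\HK_n[\widetilde W].
\]
By symplectic covariance we also have $\U_n[W]\,\T(\zeta_{n-1})=\T(\zeta_n)\,\U_n[\widetilde W]$. Thus $\|R_n[W]\T(\zeta)f\|=\|R_n[\widetilde W]f\|$. The sequences $W$ and $\widetilde W$ have the same law. So the average of $\|R_n\T(\zeta)f\|^2$ over the kicks does not depend on $\zeta$. The bound above then holds for $\zeta=0$, and \eqref{tele} gives (b).
\end{proof}

\section{Breakdown without noise}

\subsection{Proof of Theorem \ref{counter}}
We stretch phase space, apply a kick with a degenerate critical point, and undo the stretching. We use the coordinates $q=(x+p)/\sqrt2$, $r=(p-x)/\sqrt2$. This rotation preserves $|z|$, $\sigma$, and the formula for the prefactor. Put
\[
\mathsf L(q,r)=(2q,r/2),\qquad\mathsf V(q,r)=(q,r-V'(q)),\qquad V(q)=\tfrac1{10}(1-\cos q)^2 .
\]
These maps are generated by the Hamiltonians $(\log2)\,qr$ and $V(q)$. For the maps $\mathsf L$, $\mathsf L^{-1}$ and $\mathsf L^{-1}\mathsf V$, the derivative $\partial x^+/\partial p$ equals $\frac34$, $-\frac34$ and $-\frac34+V''$ respectively. Since $|V''|\le\frac25$, these maps and their inverses satisfy the twist condition.

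A \emph{block of order $T$} consists of $T$ steps $\mathsf L$, one step $\mathsf L^{-1}\mathsf V$, and $T-1$ steps $\mathsf L^{-1}$. Let $H$ run through the blocks of order $T=1,2,4,\dots$, each followed by the same motion reversed in time. We switch the generating Hamiltonians on and off by continuous functions of $t$. Then (H) holds.

After a block and its reversal, the flow is the identity, the action is $0$ and the prefactor is $1$. The block of order $T$ ends at a time $n\le6T$. With $\Lambda=2^T$ and $Q=\Lambda q$, at that time we have
\[
z_n=(q,\,r-\Lambda V'(Q)),\qquad\delta_n=\tfrac12QV'(Q)-V(Q),\qquad a_n=\pm\big(1-\tfrac i2\Lambda^2V''(Q)\big)^{1/2}.
\]
Here the root is the principal one, and the sign is independent of $z$ by continuity. Let $T$ be the least power of two with $\Lambda\ge\hbar^{-4}$. Then $n\le48\log_2(1/\hbar)$.

We compute $\mathcal I=\la\HK_n\phi_0^\hbar,\phi_0^\hbar\ra$. Using $\la\phi_z^\hbar,\phi_0^\hbar\ra=e^{-|z|^2/4\hbar}$ and integrating in $r$, we get
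\[
\mathcal I=\frac1{(2\pi\hbar)^{1/2}\Lambda}\int_\R a_n\,e^{-iV/\hbar}\,e^{-\hbar\Lambda^2\vartheta^2/2}\;e^{iQ\vartheta}e^{-Q^2/(2\hbar\Lambda^2)}\,dQ,\qquad\vartheta=\frac{V'(Q)}{2\hbar}.
\]
The functions $a_n$, $V$ and $\vartheta$ are $2\pi$-periodic in $Q$. So Poisson's summation formula yields
\[
\mathcal I=\frac1{2\pi}\int_{-\pi}^{\pi}a_n\,e^{-iV/\hbar}\sum_{m\in\mathbb Z}e^{imQ}e^{-\hbar\Lambda^2(\vartheta^2+(\vartheta-m)^2)/2}\,dQ .
\]
Since $\vartheta^2+(\vartheta-m)^2\ge m^2/2$, the terms with $m\neq0$ contribute $O(\Lambda e^{-\hbar\Lambda^2/4})=o(1)$. With $\lambda=\Lambda\hbar^{-1/2}$ we are left with
\[
\mathcal I=\pm\frac1{2\pi}\int_{-\pi}^\pi\big(1-\tfrac i2\Lambda^2V''\big)^{1/2}e^{-iV/\hbar}e^{-\lambda^2(V')^2/4}\,dQ+o(1).
\]

On $\pi/2\le|Q|\le\pi$ we have $|V'|\ge c(\pi-|Q|)$, so this region contributes $O(\Lambda/\lambda)=o(1)$. On $|Q|\le\pi/2$ we have $|V'|\ge c|Q|^3$ and $|V''|\le CQ^2$. Moreover $V\sim Q^4/40$, $V'\sim Q^3/10$ and $V''\sim3Q^2/10$ as $Q\to0$. Substitute $Q=\lambda^{-1/3}s$. As $\hbar\to0$ we have $\lambda^{-4/3}/\hbar\to0$ and $\Lambda\lambda^{-1/3}\to\infty$. By dominated convergence,
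\[
\frac{|\mathcal I|}{\Lambda\lambda^{-2/3}}\longrightarrow\frac1{2\pi}\sqrt{\frac3{20}}\int_\R|s|\,e^{-s^6/400}\,ds>0 .
\]
Finally, $\Lambda\lambda^{-2/3}=(\Lambda\hbar)^{1/3}\ge\hbar^{-1}$ and $\|\HK_n\phi_0^\hbar\|\ge|\mathcal I|$. \qed

\subsection{Future Works}
The exponent $\theta$ given by the proof is small, and we have not reached the time scale $\hbar^{-1/3}$ proposed in \cite{STH}. The proof uses fresh randomness at every step, so it does not cover a typical time-independent Hamiltonian. It also uses analyticity to count trajectories. Finally, the theorems concern the integral \eqref{HK}. They do not bound the number of beams needed to discretize it.

\end{document}
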